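\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\evensidemargin\oddsidemargin

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\zz}{\mathfrak z}
\newcommand{\ee}{\mathbf e}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\Grit}{\operatorname{Grit}}
\newcommand{\Borch}{\operatorname{Borch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\latt}[1]{{\langle{#1}\rangle}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

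\begin{document}

\title[Theta blocks with a denominator]{An extension of the theta block conjecture to theta blocks with a denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theta block conjecture of Gritsenko--Poor--Yuen, now a theorem of Wang--Williams, says that the Gritsenko lift of a pure theta block of $q$-order one is a Borcherds product. We prove that if such a block is multiplied by $\vartheta(\tau,3u)/\vartheta(\tau,u)$, where $u$ is a free variable, then its lift is the sum of two explicit Borcherds products. The conjecture is the degenerate case in which the second product vanishes. Among the blocks with one theta function in the denominator, these are the only ones for which a single correcting product suffices. We also obtain a new infinite series of paramodular forms with character which are both additive lifts and Borcherds products. The proofs rest on a linear relation between Borcherds products of weight zero in signature $(2,15)$.
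\end{abstract}

\maketitle

\section{Introduction}
For a positive integer $N$, the paramodular group $\Gamma_N$ is the stabilizer of the lattice $\ZZ\oplus\ZZ\oplus\ZZ\oplus N\ZZ$ in $\Sp_2(\QQ)$. Jacobi forms of index $N$ (see \cite{EZ85}) give rise to modular forms for $\Gamma_N$ in two ways. A Jacobi form $\varphi$ of positive weight has an additive lift $\Grit(\varphi)$, introduced by Gritsenko \cite{Gri94}. A weakly holomorphic Jacobi form $\psi$ of weight $0$ with integral coefficients has a multiplicative lift, the Borcherds product $\Borch(\psi)$ (see \cite{Bor98, GN98}). The Fourier coefficients of the first lift and the divisor of the second are explicit, so an identity between them gives a modular form for which both are known.

Such identities come from the theta blocks of Gritsenko--Skoruppa--Zagier \cite{GSZ19}. Write $\ee(x)=e^{2\pi i x}$, $q=\ee(\tau)$, $\zeta=\ee(z)$ and
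$$
\eta(\tau)=q^{1/24}\prod_{n\geq 1}(1-q^n),\qquad
\vartheta(\tau,z)=\sum_{n\in\ZZ}\leg{-4}{n}q^{n^2/8}\zeta^{n/2},\qquad \vartheta_a=\vartheta(\tau,az).
$$
A \textit{theta block} is a finite product $\eta^{f(0)}\prod_{a\geq 1}(\vartheta_a/\eta)^{f(a)}$ with integral exponents. It is \textit{pure} if no $\vartheta_a$ occurs in the denominator. The pure theta blocks of weight $k$ and of order one in $q$ are the functions $\eta^{3k-12}\vartheta_{d_1}\cdots\vartheta_{d_{12-k}}$. Gritsenko, Poor and Yuen \cite{GPY15} proposed the following statement about them.
\smallskip

\noindent
{\bf Theta block conjecture.}
{\it If a pure theta block $\Theta$ of $q$-order one is a holomorphic Jacobi form of integral weight and index, then}
\begin{equation}\label{eq:TBC}
\Grit(\Theta)=\Borch\left(-\frac{\Theta|T_-(2)}{\Theta}\right).
\end{equation}

Here $T_-(2)$ is the Hecke operator recalled in \eqref{eq:Hecke}. The weights $k\geq 4$ were settled in \cite{GPY15}. In weights $2$ and $3$ the conjecture was first proved for infinite series attached to root systems: for $3A_2$ in \cite{GPY15, Gri18}, for $A_4$ in \cite{GW18}, for $A_1\oplus B_3$ and $2A_1\oplus B_2\oplus A_2$ by Wang \cite{Wan19}, and for the remaining series by Dittmann--Wang \cite{DW20}. Wang and Williams \cite{WW21} then proved it in full. They showed that \eqref{eq:TBC} holds for every pure theta block of positive weight and $q$-order one, also when $\Theta$ is only a weak Jacobi form and both sides are meromorphic.

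Many theta blocks with a denominator are Jacobi forms too, and for many of them the right-hand side of \eqref{eq:TBC} is still defined (see \cite[\S 4]{PSY18} for a criterion). Gritsenko and Wang \cite{GW18} conjectured that \eqref{eq:TBC} always fails for these blocks. In this paper we ask what takes its place. Our first theorem extends \eqref{eq:TBC} to a family with one more parameter in each weight.

\begin{theorem}\label{th:main}
Let $1\leq k\leq 12$, and let $d_1,\dots,d_{12-k},e$ be positive integers such that $\sum_l d_l$ is even. Put $N=\frac12\sum_l d_l^2+4e^2$ and
$$
\Theta=\eta^{3k-12}\vartheta_{d_1}\cdots\vartheta_{d_{12-k}},\qquad \varphi=\Theta\cdot\frac{\vartheta_{3e}}{\vartheta_e}\in J^w_{k,N}.
$$
Then, with $\varepsilon=\prod_l\sgn(e-d_l)\in\{0,\pm1\}$, we have
\begin{equation}\label{eq:main}
\Grit(\varphi)=\Borch\left(-\frac{\varphi|T_-(2)}{\varphi}\right)
+\varepsilon\,\Borch\left(-\frac{\vartheta_{3e}}{\vartheta_e}\cdot\frac{\Theta|T_-(2)}{\Theta}\right).
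\end{equation}
\end{theorem}

This is an identity between meromorphic paramodular forms of weight $k$ and level $N$. We prove it with independent abelian variables in place of the $d_lz$ and $ez$ (Corollary \ref{cor:lattice}). One has $\varepsilon=0$ exactly when the denominator cancels. After replacing $z$ by $3z$, every pure theta block of $q$-order one and positive index arises in this way. Thus the theta block conjecture, in the generality of \cite{WW21}, is the case $\varepsilon=0$ of the theorem. The proof does not use that case.

The second theorem shows that the quotient $\vartheta_{3e}/\vartheta_e$ cannot be replaced by any other.

\begin{theorem}\label{th:sharp}
Let $1\leq k\leq 12$, and let $d_1,\dots,d_{13-k},e$ be positive integers with $e\neq d_l$ for all $l$. Suppose that
$$
\varphi=\eta^{3k-12}\,\frac{\vartheta_{d_1}\cdots\vartheta_{d_{13-k}}}{\vartheta_e}\qquad\text{and}\qquad \psi=-\frac{\varphi|T_-(2)}{\varphi}
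$$
are weak Jacobi forms of integral index. Then $\Grit(\varphi)-\Borch(\psi)$ is not zero. It is a constant multiple of a Borcherds product if and only if $d_l=3e$ for some $l$.
\end{theorem}

The two products in Theorem \ref{th:main} can be separated by moving nine of the variables to points of order $2$ and $4$. This gives identities with a single product. They concern Jacobi forms with the character of $\eta^6$. Such a form has two additive lifts $\Grit_1$ and $\Grit_3$, defined by Gritsenko--Nikulin \cite{GN98} and recalled in \S\ref{sec:character}.

\begin{theorem}\label{th:character}
Let $1\leq k\leq 3$, and let $d_1,\dots,d_{3-k},e$ be positive integers with $e\neq d_l$ for all $l$. Suppose that
$$
\varphi=\eta^{3k-3}\vartheta_{d_1}\cdots\vartheta_{d_{3-k}}\cdot\frac{\vartheta_{3e}}{\vartheta_e}
$$
is a holomorphic Jacobi form; this is automatic for $k=2,3$. Then
$$
\Grit_1(\varphi)=\Borch\left(-\frac{\varphi|T_-^{(4)}(5)}{\varphi}\right),
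$$
and $\Grit_3(\varphi)$ is a nonzero constant multiple of a Borcherds product. Both are holomorphic paramodular forms with character, of weight $k$ and level $2\sum_l d_l^2+16e^2$.
\end{theorem}

Lifts with character of some blocks containing the quintuple product $\eta\vartheta_2/\vartheta_1$ were identified with Borcherds products in \cite{GN98}. The weight $2$ series $\eta^3\vartheta_d\vartheta_{3e}/\vartheta_e$ is of a different kind. Unless $d/e\in\{1,2,4,8,\dots\}$, its members are not products of powers of $\eta$, theta functions and quintuple products.

Our method starts from two known ideas. One is to pass to Jacobi forms in many variables and compare divisors (see \cite{GPY15, Gri18, GW18, Wan19}). The other, due to \cite{WW21}, is to allow poles and to go up the tower of lattices $D_n$ as far as $D_{11}$, where the weight is one. Two further steps are needed here.

(I) We go on to weight zero and to the lattice $D_{12}\oplus\latt{8}$. In weight zero the additive lift is the logarithm of a Borcherds product. The identity we need then becomes a linear relation $1=A+B+B'$ between three Borcherds products and a constant (Theorem \ref{th:zero}). All positive weights follow by differentiation.

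(II) To prove this relation we have to show that it holds along four divisors. Two of them can be read off from the Fourier--Jacobi expansion. The other two cannot, but they are mirrors of reflections which permute the nonzero classes of $D_{12}^\vee/D_{12}$. Such a reflection inverts one of the products, which is therefore constant on the mirror. This symmetry of $2U\oplus D_{12}(-1)$ is well known, and it appears for instance in the work of Laza--O'Grady \cite{LO19} on the same tower.

Section 2 recalls the two lifts. Theorems \ref{th:main}, \ref{th:sharp} and \ref{th:character} are proved in Sections 3, 4 and 5.

\section{Orthogonal modular forms and the two lifts}
We collect the facts that we use, and refer to \cite{CG13, Gri18} for the definitions.

Let $L$ be an even positive definite lattice with dual $L^\vee$, let $U$ be the hyperbolic plane, and put $M=2U\oplus L(-1)$. We identify $M^\vee/M$ with $L^\vee/L$. The symmetric domain of $M$ is
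$$
\cD(M)=\{(\tau,\zz,\omega)\in\HH\times(L\otimes\CC)\times\HH:\ 2\operatorname{Im}\tau\operatorname{Im}\omega>(\operatorname{Im}\zz,\operatorname{Im}\zz)\},
$$
and we write $\xi=\ee(\omega)$. The group $\Orth^+(M)$ acts on $\cD(M)$. Its normal subgroup acting trivially on $M^\vee/M$ is denoted by $\widetilde{\Orth}^+(M)$. By K\"ocher's principle, a holomorphic function on $\cD(M)$ which is invariant under $\widetilde{\Orth}^+(M)$ is constant. Paramodular forms of level $N$ correspond to $L=\latt{2N}$ (see \cite{GN98}).

A vector $\lambda\in M^\vee$ of negative norm defines a \textit{rational quadratic divisor} $\cD_\lambda$. In suitable coordinates $\lambda=(a_0,a_1,\ell,a_2,a_3)$, with $a_i\in\ZZ$ and $\ell\in L^\vee$, the norm is $2a_1a_2-2a_0a_3-(\ell,\ell)$ and $\cD_\lambda$ has the equation
\begin{equation}\label{eq:divisor}
a_0+a_1\tau+(\ell,\zz)+a_2\omega+a_3\bigl(\tau\omega-\tfrac12(\zz,\zz)\bigr)=0.
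\end{equation}
By the Eichler criterion \cite[Proposition 3.3]{GHS09}, the $\widetilde{\Orth}^+(M)$-orbit of a primitive vector of $M^\vee$ depends only on its norm and its class in $M^\vee/M$.

Let $J^w_{k,L}\subset J^!_{k,L}$ be the spaces of weak and of weakly holomorphic Jacobi forms of weight $k$ and index $1$ for $L$, and put $J^w_{k,N}=J^w_{k,\latt{2N}}$. For $\varphi$ of weight $k$ we set
\begin{equation}\label{eq:Hecke}
\varphi|T_-(m)=\frac1m\sum_{\substack{ad=m\\ 0\leq b<d}}a^k\varphi\left(\frac{a\tau+b}{d},a\zz\right),\qquad
\Grit(\varphi)=\sum_{m\geq1}\bigl(\varphi|T_-(m)\bigr)\,\xi^m.
\end{equation}
These operations commute with linear substitutions in $\zz$. If $k\geq 1$ and $\varphi\in J^w_{k,L}$ has no $q^0$-term, then $\Grit(\varphi)$ is the Fourier--Jacobi expansion of a meromorphic modular form of weight $k$ for $\widetilde{\Orth}^+(M)$. It is holomorphic if $\varphi$ is a holomorphic Jacobi form (see \cite{Gri94}, \cite[Theorem 14.3]{Bor98} and \cite[\S 3]{WW21}).

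Every $\psi=\sum f(n,\ell)q^n\ee((\ell,\zz))\in J^!_{0,L}$ has a theta decomposition
$$
\psi=\sum_{\gamma\in L^\vee/L}\Bigl(\sum_\nu f_\gamma(\nu)q^\nu\Bigr)\Theta_\gamma,\qquad \Theta_\gamma=\sum_{\ell\in\gamma}q^{(\ell,\ell)/2}\ee((\ell,\zz)).
$$

\begin{theorem}[{\cite[Theorem 13.3]{Bor98}, \cite[Theorem 4.2]{Gri18}}]\label{th:Borcherds}
Suppose that $\psi\in J^!_{0,L}$ has integral singular coefficients. Choose an ordering of $L^\vee$ and put $C=\frac{1}{2\operatorname{rank}L}\sum_\ell f(0,\ell)(\ell,\ell)$. Then
\begin{equation}\label{eq:Borch}
\Borch(\psi)=\eta^{f(0,0)}\prod_{\ell>0}\left(\frac{\vartheta(\tau,(\ell,\zz))}{\eta}\right)^{f(0,\ell)}\xi^C\exp\bigl(-\Grit(\psi)\bigr)
\end{equation}
converges for large $\operatorname{Im}\omega$ and extends to a meromorphic modular form of weight $f(0,0)/2$, with a character, for $\widetilde{\Orth}^+(M)$. Its zeros and poles lie on rational quadratic divisors. For primitive $\lambda\in M^\vee$, its order along $\cD_\lambda$ is
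\begin{equation}\label{eq:mult}
\sum_{j\geq1}f_{j\lambda}\bigl(j^2(\lambda,\lambda)/2\bigr).
\end{equation}
The character is trivial if $\psi$ is weak, $C\in\ZZ$, and the theta block in \eqref{eq:Borch} transforms as a Jacobi form with trivial character.
\end{theorem}

The ordering affects only the sign of the product. For $L=\latt{2N}$ we use the standard one. The following converse is needed only in \S\ref{sec:character}.

\begin{theorem}[{\cite[Theorem 5.12]{Bru02}, \cite[Theorem 1.2]{Bru14}}]\label{th:Bruinier}
Let $F\neq0$ be a meromorphic modular form for $\widetilde{\Orth}^+(M)$ with a character of finite order. If the divisor of $F$ is supported on rational quadratic divisors, then $F$ is a constant multiple of $\Borch(\psi)$ for some $\psi\in J^!_{0,L}$.
\end{theorem}

Bruinier states this for linear combinations of Heegner divisors. The two hypotheses are equivalent by the Eichler criterion. We end the section with the observation behind step (II).

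\begin{lemma}\label{lem:mirror}
Let $\lambda\in M^\vee$ satisfy $(\lambda,\lambda)=-1$ and $2\lambda\in M$, so that the reflection $\sigma(\mu)=\mu+2(\mu,\lambda)\lambda$ belongs to $\Orth^+(M)$. Let $F\neq 0$ be a meromorphic function on $\cD(M)$ which is invariant under $\widetilde{\Orth}^+(M)$. If $\sigma(\dv F)=-\dv F$, then the restriction of $F$ to $\cD_\lambda$ is a nonzero constant.
\end{lemma}

\begin{proof}
Since $\sigma$ fixes $\cD_\lambda$, this divisor does not occur in $\dv F$. The function $F\cdot(F\circ\sigma)$ is invariant under $\widetilde{\Orth}^+(M)$ and has no zeros or poles, so it is a nonzero constant. On the connected manifold $\cD_\lambda$, which $\sigma$ fixes pointwise, it equals $F^2$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}
We first prove two identities in weight zero. We use the four Jacobi theta functions divided by $\eta$, and we often omit $\tau$ from the notation:
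\begin{align*}
\theta_1(z)&=q^{1/12}(\zeta^{1/2}-\zeta^{-1/2})\prod_{n\geq1}(1-q^n\zeta)(1-q^n\zeta^{-1})=\vartheta(\tau,z)/\eta(\tau),\\
\theta_2(z)&=q^{1/12}(\zeta^{1/2}+\zeta^{-1/2})\prod_{n\geq1}(1+q^n\zeta)(1+q^n\zeta^{-1}),\\
\theta_3(z)&=q^{-1/24}\prod_{n\geq1}(1+q^{n-1/2}\zeta)(1+q^{n-1/2}\zeta^{-1}),\qquad \theta_4(z)=\theta_3(z+\tfrac12).
\end{align*}
These products show that
\begin{equation}\label{eq:dup}
\frac{\theta_1(2\tau,2z)}{\theta_1(\tau,z)}=\theta_2(z),\qquad
\frac{\theta_1(\frac{\tau+1}2,z)}{\theta_1(\tau,z)}=\ee(\tfrac1{24})\theta_3(z),\qquad
\frac{\theta_1(\frac\tau2,z)}{\theta_1(\tau,z)}=\theta_4(z).
\end{equation}

Let $D_n\subset\ZZ^n$ be the lattice of vectors with even coordinate sum. The group $D_{12}^\vee/D_{12}\cong(\ZZ/2\ZZ)^2$ consists of the classes $o,v,s,c$ of the vectors
$$
0,\qquad (1,0,\dots,0),\qquad (\tfrac12,\dots,\tfrac12),\qquad (-\tfrac12,\tfrac12,\dots,\tfrac12).
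$$
The class $s$ pairs integrally with $o$ and $s$, and half-integrally with $v$ and $c$. Put $P_j=\prod_{l=1}^{12}\theta_j(z_l)$. By the triple product identity,
\begin{equation}\label{eq:D12}
\begin{aligned}
\eta^{12}P_1&=\Theta_s-\Theta_c,&\qquad \eta^{12}P_2&=\Theta_s+\Theta_c,\\
\eta^{12}P_3&=\Theta_o+\Theta_v,&\qquad \eta^{12}P_4&=\Theta_o-\Theta_v.
\end{aligned}
\end{equation}
We define two elements of $J^w_{0,D_{12}}$, computing the second by \eqref{eq:dup}:
$$
\Phi_0=P_1,\qquad \Psi_0=-\frac{\Phi_0|T_-(2)}{\Phi_0}=\frac12(P_3-P_4-P_2).
$$
The form $\Phi_0$ has no $q^0$-term, and the $q^0$-term of $\Psi_0$ is $W=\sum_l(\ee(z_l)+\ee(-z_l))$. By \eqref{eq:D12},
\begin{equation}\label{eq:dec0}
\Phi_0=\eta^{-12}(\Theta_s-\Theta_c),\qquad \Psi_0+\tfrac12\Phi_0=\eta^{-12}(\Theta_v-\Theta_c).
\end{equation}
Theorem \ref{th:Borcherds} therefore gives two Borcherds products of weight zero and trivial character for $M_0=2U\oplus D_{12}(-1)$, namely
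$$
A_0=\exp\bigl(-\Grit(\Phi_0)\bigr),\qquad B_0=\Phi_0\,\xi\exp\bigl(-\Grit(\Psi_0+\tfrac12\Phi_0)\bigr).
$$

\begin{lemma}\label{lem:three}
We have $1=A_0+B_0$. Equivalently,
\begin{equation}\label{eq:three}
2\sinh\bigl(\tfrac12\Grit(\Phi_0)\bigr)=\Phi_0\,\xi\exp\bigl(-\Grit(\Psi_0)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\{v,s,c\}$ let $H^0_x$ be the reduced divisor formed by the $\cD_\lambda$ with $\lambda\in M_0^\vee$ of norm $-1$ and class $x$. These vectors are primitive, so the components of $H_x^0$ form one orbit under $\widetilde{\Orth}^+(M_0)$. Since $\eta^{-12}=q^{-1/2}+O(q^{1/2})$, we obtain from \eqref{eq:dec0}
$$
\dv A_0=H_s^0-H_c^0,\qquad \dv B_0=H_v^0-H_c^0.
$$
The reflection in a vector of norm $-1$ and class $s$ interchanges the classes $v$ and $c$. By Lemma \ref{lem:mirror}, $B_0$ is equal to a constant $\kappa$ on $H_s^0$. Hence $(B_0-\kappa)/A_0$ has no poles, and $B_0=\kappa+\kappa'A_0$ for a constant $\kappa'$. The expansions $A_0=1-\Phi_0\xi+O(\xi^2)$ and $B_0=\Phi_0\xi+O(\xi^2)$ give $\kappa=1$ and $\kappa'=-1$. Multiplying $1-A_0=B_0$ by $\exp(\frac12\Grit(\Phi_0))$ gives \eqref{eq:three}.
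\end{proof}

We now add a variable $u$. Put $y=\ee(u)$ and $\rho_j(u)=\theta_j(3u)/\theta_j(u)$. The function $\rho_1$ is the weak Jacobi form $\phi_{0,4}\in J^w_{0,4}$ of \cite{GN98}. Its product expansion gives
$$
\rho_1=(y+1+y^{-1})-(y^4+y^3-y-2-y^{-1}+y^{-3}+y^{-4})\,q+O(q^2).
$$
Write $\rho_1=\sum_{r\bmod 8}h_r(\tau)t_r$, where $t_r=\sum_{j\equiv r\,(8)}q^{j^2/16}y^j$. Then $h_{-r}=h_r$ and
\begin{equation}\label{eq:h}
\begin{gathered}
h_0=1+O(q),\qquad h_4=-1+O(q),\qquad h_2=O(q^{7/4}),\\
h_1=q^{-1/16}(1+O(q)),\qquad h_3=-q^{7/16}(1+O(q)).
\end{gathered}
\end{equation}
Translation by half periods gives $\rho_2(u)=-\rho_1(u+\frac12)$, $\rho_4(u)=-qy^4\rho_1(u+\frac\tau2)$ and $\rho_3(u)=\rho_4(u+\frac12)$. Therefore
\begin{equation}\label{eq:rho}
\rho_2=-\sum_r(-1)^rh_rt_r,\qquad \rho_3=-\sum_r(-1)^rh_{r+4}t_r,\qquad \rho_4=-\sum_rh_{r+4}t_r.
\end{equation}

Let $L=D_{12}\oplus\latt{8}$, with coordinates $(z_1,\dots,z_{12},u)$ and norm $\sum z_l^2+8u^2$, and let $M=2U\oplus L(-1)=M_0\oplus\latt{-8}$. We write the classes of $L^\vee/L$ as $(x,r)$, with $x\in\{o,v,s,c\}$ and $r\in\ZZ/8\ZZ$. The theta series of $(x,r)$ is $\Theta_xt_r$. We define three elements of $J^w_{0,L}$ by
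$$
\Phi=\rho_1\Phi_0,\qquad \Psi=-\frac{\Phi|T_-(2)}{\Phi}=\frac12(\rho_3P_3-\rho_4P_4-\rho_2P_2),\qquad \Psi'=\rho_1\Psi_0.
$$
By \eqref{eq:D12} and \eqref{eq:rho},
\begin{equation}\label{eq:dec}
\begin{aligned}
\eta^{12}\Phi&=(\Theta_s-\Theta_c)\sum_rh_rt_r,\\
\eta^{12}(\Psi+\tfrac12\Phi)&=\sum_{r\text{ odd}}(h_{r+4}\Theta_o-h_r\Theta_c)t_r+\sum_{r\text{ even}}(h_r\Theta_s-h_{r+4}\Theta_v)t_r,\\
\eta^{12}(\Psi'+\tfrac12\Phi)&=(\Theta_v-\Theta_c)\sum_rh_rt_r.
\end{aligned}
\end{equation}
In particular $\Phi$, $\Psi+\frac12\Phi$ and $\Psi'+\frac12\Phi$ have integral coefficients. Their $q^0$-terms are
$$
0,\qquad W+y^3+y^{-3}-y-y^{-1},\qquad (y+1+y^{-1})W.
$$
The associated theta blocks are $1$, $\Phi$ and
$$
\Phi'=\prod_{l=1}^{12}\theta_1(z_l)\theta_1(z_l+u)\theta_1(z_l-u).
$$
They have weight zero, trivial character, and index $0$, $1$ and $3$ for $L$. Thus we obtain three Borcherds products of weight zero and trivial character for $M$:
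\begin{align*}
A&=\exp\bigl(-\Grit(\Phi)\bigr),\\
B&=\Phi\,\xi\exp\bigl(-\Grit(\Psi+\tfrac12\Phi)\bigr),\\
B'&=\Phi'\,\xi^3\exp\bigl(-\Grit(\Psi'+\tfrac12\Phi)\bigr).
\end{align*}

To describe their divisors we introduce the following reduced divisors, where $x\in\{v,s,c\}$. Each is formed by the $\cD_\lambda$ with $\lambda\in M^\vee$ primitive of the given norm and class.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
\text{divisor} & H_x & H_x' & K_x & K_o\\ \hline
\text{norm} & -1 & -1 & -9/8 & -9/8\\
\text{class} & (x,0) & (x,4) & (x,\pm1) & (o,\pm3)
\end{array}
$$
The components of each of them form one orbit under $\widetilde{\Orth}^+(M)$, and no two of them share a component. We put $E_x=H_x-H_x'$.

\begin{lemma}\label{lem:div}
We have
\begin{align*}
\dv A&=E_s+K_s-E_c-K_c,\\
\dv B&=E_v+E_s+K_o-K_c,\\
\dv B'&=E_v+K_v-E_c-K_c.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:h}, the principal part of $\eta^{-12}h_r$ is
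$$
q^{-1/2},\qquad q^{-9/16},\qquad 0,\qquad -q^{-1/16},\qquad -q^{-1/2}
$$
for $r=0,\pm1,\pm2,\pm3,4$ respectively. We insert this into \eqref{eq:dec} and apply \eqref{eq:mult}. Only vectors of norm $-1$, $-\frac98$ and $-\frac18$ contribute, and all norms in $M^\vee$ lie in $\frac18\ZZ$.

A contributing vector of norm $-1$ has class $(x,r)$ with $x\neq o$. It is therefore not divisible by $2$, so it is primitive. These vectors give the terms $E_x$. A vector of norm $-\frac98$ is either primitive, or equal to $3\lambda$ with $\lambda$ primitive of norm $-\frac18$. The primitive ones give the terms $K_x$ and $K_o$. Multiplication by $3$ fixes $x$ and interchanges $r=\pm1$ with $r=\pm3$. Since $h_1$ and $h_3$ have opposite leading coefficients, the contributions of $\lambda$ and $3\lambda$ cancel for every $\lambda$ of norm $-\frac18$.
\end{proof}

\begin{theorem}\label{th:zero}
We have $1=A+B+B'$. Equivalently,
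\begin{equation}\label{eq:zero}
2\sinh\bigl(\tfrac12\Grit(\Phi)\bigr)=\Phi\,\xi\exp\bigl(-\Grit(\Psi)\bigr)+\Phi'\,\xi^3\exp\bigl(-\Grit(\Psi')\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The function $F=(1-A-B')/B$ is invariant under $\widetilde{\Orth}^+(M)$, and $F=1+O(\xi)$. By K\"ocher's principle it suffices to show that $F$ has no poles. Lemma \ref{lem:div} gives
\begin{align*}
\dv(1/B)&=K_c-K_o-E_v-E_s,\\
\dv(A/B)&=K_s-K_o-E_v-E_c,\\
\dv(B'/B)&=K_v-K_o-E_s-E_c.
\end{align*}
So $F$ can have poles only along $H_v$, $K_o$, $H_s$ and $H_c$, and it is enough to examine one component of each. Along the first three, $A$ and $B'$ have no pole and $B$ has a simple zero. For these we have to show that $1-A-B'$ vanishes.

(a) The divisor $H_v$ contains $\{z_1=0\}$. There $\Phi'$ and all the $\Phi|T_-(m)$ vanish. Hence $A=1$ and $B'=0$.

(b) The divisor $K_o$ contains $\{3u-1=0\}$. For an integer $a$ and every $\tau$, the value $\rho_1(\tau,a/3)$ is $3$ if $3\mid a$ and $0$ otherwise. By \eqref{eq:Hecke}, every $\psi\in J^w_{0,D_{12}}$ therefore satisfies
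$$
\Grit(\rho_1\psi)\big|_{u=1/3}=\Grit(\psi)(3\tau,3\zz,3\omega),\qquad \zz=(z_1,\dots,z_{12}).
$$
Moreover $\theta_1(z)\theta_1(z+\frac13)\theta_1(z-\frac13)=\theta_1(3\tau,3z)$. Thus $A$ and $B'$ restrict to $A_0(3\tau,3\zz,3\omega)$ and $B_0(3\tau,3\zz,3\omega)$. Their sum is $1$ by Lemma \ref{lem:three}.

(c) Choose $\lambda\in M_0^\vee\subset M^\vee$ of norm $-1$ and class $s$. Then $\cD_\lambda$ is a component of $H_s$, and $A$ vanishes on it. The reflection in $\lambda$ interchanges the classes $(v,r)$ and $(c,r)$, so it sends $\dv B'$ to $-\dv B'$. By Lemma \ref{lem:mirror}, $B'$ is constant on $\cD_\lambda$.

We find the constant on $Y=\cD_\lambda\cap\{u=0\}$. If $\cD_\mu$ contains $Y$, then $\mu\in\ZZ\lambda\oplus\latt{-8}^\vee$, so $\mu$ has class $(o,r)$ or $(s,r)$. No such class occurs in $\dv B'$. Hence $B'$ is holomorphic at a general point of $Y$. Since $\rho_1(\tau,0)=3$, the restriction of $B'$ to $\{u=0\}=\cD(M_0)$ is $B_0^3=(1-A_0)^3$. As $A_0$ vanishes on $Y$, the constant is $1$.

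(d) The map $z_1\mapsto-z_1$ changes the signs of $\Phi$ and $\Phi'$ and fixes $\Psi$ and $\Psi'$. It therefore sends $(A,B,B')$ to $(1/A,-B/A,-B'/A)$, and so it fixes $F$. It also interchanges $H_s$ and $H_c$. By (c), $F$ has no pole along $H_c$.

Hence $F=1$. Multiplying $1-A=B+B'$ by $\exp(\frac12\Grit(\Phi))$ gives \eqref{eq:zero}.
\end{proof}

\begin{remark}
The identity \eqref{eq:zero} reduces to \eqref{eq:three} at $u=z_{12}$ and at $u=\frac13$, after a rescaling of the variables. At $u=0$ it becomes the triplication formula $2\sinh 3x=3(2\sinh x)+(2\sinh x)^3$ with $x=\frac12\Grit(\Phi_0)$.
\end{remark}

We now pass to positive weight. For $1\leq k\leq 12$ and $n=12-k$ we put
\begin{gather*}
\Theta_{D_n}=\eta^{2k}\prod_{l=1}^n\theta_1(z_l),\qquad \varphi_n=\rho_1\Theta_{D_n}\in J^w_{k,D_n\oplus\latt8},\\
\varphi_n'=\eta^{2k}\theta_1(u)^{2k}\prod_{l=1}^n\theta_1(z_l)\theta_1(u+z_l)\theta_1(u-z_l).
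\end{gather*}
Let $\psi_n$ and $\psi_n'$ be the restrictions of $\Psi$ and $\Psi'$ to $z_{n+1}=\dots=z_{12}=0$. They lie in $J^w_{0,D_n\oplus\latt8}$. Since $\Phi$ restricts to zero, they have integral coefficients by \eqref{eq:dec}. The theta blocks attached to their $q^0$-terms are $\varphi_n$ and $\varphi_n'$ up to sign, and we fix the signs of the two products by
$$
\Borch(\psi_n)=\varphi_n\,\xi\exp\bigl(-\Grit(\psi_n)\bigr),\qquad \Borch(\psi_n')=\varphi_n'\,\xi^3\exp\bigl(-\Grit(\psi'_n)\bigr).
$$

\begin{corollary}\label{cor:lattice}
For $0\leq n\leq 11$ we have
$$
\psi_n=-\frac{\varphi_n|T_-(2)}{\varphi_n},\qquad \psi_n'=-\rho_1\,\frac{\Theta_{D_n}|T_-(2)}{\Theta_{D_n}},
$$
and the following identity holds between modular forms of weight $12-n$ for the lattice $2U\oplus D_n(-1)\oplus\latt{-8}$:
$$
\Grit(\varphi_n)=\Borch(\psi_n)+\Borch(\psi_n').
$$
\end{corollary}

\begin{proof}
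Let $\partial$ be the operation which applies $(2\pi i)^{-1}\partial/\partial z_l$ for each of the last $k$ variables $z_l$ and then sets these variables equal to zero. We have $\theta_1(z)=2\pi iz\,\eta^2+O(z^3)$, and $k+n$ is even. Hence
$$
\partial\Phi_0=\Theta_{D_n},\qquad \partial\Phi=\varphi_n,\qquad \partial\Phi'=\varphi_n'.
$$
By the chain rule, $\partial$ turns $T_-(m)$ in weight $0$ into $T_-(m)$ in weight $k$. The functions $\Phi_0$, $\Phi$, $\Phi'$ and $\Grit(\Phi)$ are odd in each $z_l$. So when $\partial$ is applied to a product containing one of them, all derivatives fall on that factor. Applying $\partial$ to $\Phi|T_-(2)=-\Phi\Psi$ and $\Phi_0|T_-(2)=-\Phi_0\Psi_0$ gives the formulas for $\psi_n$ and $\psi_n'$. Moreover $\partial(\Grit(\Phi)^j)=0$ for $j\geq2$. Applying $\partial$ to \eqref{eq:zero} therefore gives the last identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
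We substitute $z_l=d_lz$ and $u=ez$ in Corollary \ref{cor:lattice}. Then $\psi_n$ and $\psi_n'$ become the two Jacobi forms of weight zero in \eqref{eq:main}. The terms $\Grit(\varphi_n)$ and $\Borch(\psi_n)$ become the first two terms of \eqref{eq:main}. If $e=d_l$ for some $l$, then $\varphi_n'$ becomes zero. Otherwise it becomes
$$
\varepsilon\,\vartheta_e^{2k}\prod_l\eta^{-3}\vartheta_{d_l}\vartheta_{e+d_l}\vartheta_{|e-d_l|}.
$$
This is $\varepsilon$ times the theta block attached to $(\zeta^e+1+\zeta^{-e})\bigl(2k+\sum_l(\zeta^{d_l}+\zeta^{-d_l})\bigr)$, which is the $q^0$-term of the specialization of $\psi_n'$.
\end{proof}

\begin{remark}\label{rem:cusp}
By \eqref{eq:h}, every $\eta^2h_r$ vanishes at infinity, so $\eta^2\vartheta_3/\vartheta_1$ is a Jacobi cusp form with character. Hence the block $\varphi$ of Theorem \ref{th:main} is a cusp form for all values of the parameters when $k\geq5$. Multiplying $\eta^2\vartheta_{3e}/\vartheta_e$ by the holomorphic blocks of types $A_2$ and $G_2$ from \cite{GSZ19} gives a five-parameter series of cusp forms of weight $3$ to which the theorem applies:
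$$
\eta^{-3}\,\vartheta_a\vartheta_b\vartheta_{a+b}\,\vartheta_c\vartheta_d\vartheta_{c+d}\vartheta_{2c+d}\vartheta_{3c+d}\vartheta_{3c+2d}\,\frac{\vartheta_{3e}}{\vartheta_e}.
$$
\end{remark}

The example of smallest level is $k=12$, $e=1$, $N=4$. Here $\varphi=\eta^{24}\vartheta_3/\vartheta_1$ and $\Theta|T_-(2)=-24\Theta$. The theorem reads
$$
\Grit(\varphi)=\Borch\left(-\frac{\varphi|T_-(2)}{\varphi}\right)+\Delta_{1/2}^{24},
$$
where $\Delta_{1/2}=\Borch(\phi_{0,4})$ is the paramodular form of weight $\frac12$ from \cite{GN98}.

\section{Proof of Theorem \ref{th:sharp}}
We replace the factor $\theta_1(3u)$ of $\Phi$ by $\theta_1(z_{13})$ with a free variable $z_{13}$, and we measure how far \eqref{eq:zero} is from remaining true. Put $\widetilde P_j=\prod_{l=1}^{13}\theta_j(z_l)$ and
\begin{align*}
\widetilde\Phi&=\frac{\widetilde P_1}{\theta_1(u)},&
\widetilde\Psi(u)&=\frac12\left(\frac{\widetilde P_3}{\theta_3(u)}-\frac{\widetilde P_4}{\theta_4(u)}-\frac{\widetilde P_2}{\theta_2(u)}\right),\\
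\widetilde\Phi'&=\frac{\prod_{l=1}^{13}\theta_1(z_l)\theta_1(z_l+u)\theta_1(z_l-u)}{\theta_1(2u)\theta_1(3u)\theta_1(4u)},&
\widetilde\Psi'(u)&=\rho_1(u)\widetilde\Psi(3u).
\end{align*}
These functions are entire in the $z_l$, and they have poles only where $u\in\QQ\tau+\QQ$. Using \eqref{eq:Hecke} in weight zero, we define a formal power series $R=\sum_{m\geq 1} R_m\xi^m$ by
$$
R=2\sinh\bigl(\tfrac12\Grit(\widetilde\Phi)\bigr)-\widetilde\Phi\,\xi\exp\bigl(-\Grit(\widetilde\Psi)\bigr)-\widetilde\Phi'\,\xi^3\exp\bigl(-\Grit(\widetilde\Psi')\bigr).
$$

\begin{lemma}\label{lem:R}
We have $R_m=0$ for $m\leq4$, and
$$
R_5=\kappa(\tau,u)\prod_{l=1}^{13}\theta_1(z_l)\theta_1(z_l+u)\theta_1(z_l-u)\theta_1(z_l+3u)\theta_1(z_l-3u)
$$
for a meromorphic function $\kappa$ which is not identically zero.
\end{lemma}

\begin{proof}
At $z_{13}=u$ we have $(\widetilde\Phi,\widetilde\Psi,\widetilde\Phi')=(\Phi_0,\Psi_0,0)$, so $R=0$ by \eqref{eq:three}. At $z_{13}=3u$ we have $(\widetilde\Phi,\widetilde\Psi,\widetilde\Phi',\widetilde\Psi')=(\Phi,\Psi,\Phi',\Psi')$, so $R=0$ by \eqref{eq:zero}. The series $R$ is symmetric in the $z_l$ and odd in each of them. Hence it vanishes whenever some $z_l$ lies in $S=\{0,\pm u,\pm3u\}$.

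Fix $\tau$ and $u\notin\QQ\tau+\QQ$. By construction, $R_m$ is a linear combination of functions $\prod_{l=1}^{13}g(z_l)$. Each $g(z)$ is a product of factors $\theta_j(\frac{a\tau+b}{d},az)$, possibly multiplied by $\theta_1(z+u)\theta_1(z-u)$, and it satisfies
\begin{equation}\label{eq:quasi}
g(z+1)=\delta_1g(z),\qquad g(z+\tau)=\delta_2\,q^{-m/2}\zeta^{-m}g(z)
\end{equation}
for a pair of signs $\delta=(\delta_1,\delta_2)$. Collect the terms with the same signs to write $R_m=\sum_\delta R_m^\delta$. Nonzero solutions of \eqref{eq:quasi} with different $\delta$ are linearly independent. Applying this in a second variable, we see that each $R_m^\delta$ vanishes whenever some $z_l$ lies in $S$.

A nonzero entire solution of \eqref{eq:quasi} has exactly $m$ zeros modulo $\ZZ\tau+\ZZ$. Since the five points of $S$ are inequivalent, $R_m^\delta=0$ for $m\leq 4$. The quotient of $R_5^\delta$ by the product in the statement is entire and doubly periodic up to sign in each $z_l$. It is therefore independent of the $z_l$, which gives the formula for $R_5$.

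It remains to show that $R_5\neq0$, and for this we look at $u=0$. There the coefficients of $\Grit(\widetilde\Psi)$ and $\Grit(\widetilde\Psi')$ are holomorphic, those of $\Grit(\widetilde\Phi)$ have at most simple poles, and $\widetilde\Phi'$ has a triple pole. Since $2\sinh(x/2)=x+x^3/24+x^5/1920+\cdots$, we obtain $R_5=\widetilde\Phi^5/1920+O(u^{-3})$. Thus $R_5$ has a pole of order five.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
If $d_l=3e$ for some $l$, then Theorem \ref{th:main} applies with $\varepsilon=\pm1$. So suppose that $d_l\notin\{e,3e\}$ for all $l$.

We apply the operation $\partial$ from the proof of Corollary \ref{cor:lattice} to the last $k$ variables $z_l$ in $R$, and then we substitute $z_l=d_lz$ and $u=ez$. This turns $\widetilde\Phi$ into $\varphi$. By \eqref{eq:dup} we have $\widetilde\Phi|T_-(2)=-\widetilde\Phi\widetilde\Psi$, so $\widetilde\Psi$ specializes to $\psi$. Let $\varphi'$ and $\psi'$ be the specializations of $\partial\widetilde\Phi'$ and $\widetilde\Psi'$. Then $\varphi'\neq0$, because no $d_l$ equals $e$. Lemma \ref{lem:R} gives
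\begin{equation}\label{eq:defect}
\Grit(\varphi)-\Borch(\psi)=\varphi'\,\xi^3\exp\bigl(-\Grit(\psi')\bigr)+r_5\,\xi^5+O(\xi^6),
\end{equation}
where
$$
r_5=\kappa(\tau,ez)\left(\frac{\vartheta_e\vartheta_{3e}}{\eta}\right)^{2k}\prod_l\eta^{-5}\vartheta_{d_l}\vartheta_{d_l+e}\vartheta_{d_l-e}\vartheta_{d_l+3e}\vartheta_{d_l-3e}\neq0.
$$
In particular $\Grit(\varphi)\neq\Borch(\psi)$. Suppose that the difference is a constant multiple of $\Borch(\chi)$. Comparing the coefficients of $\xi^3$ and $\xi^4$ in \eqref{eq:Borch} and \eqref{eq:defect}, we find that its leading term is $\varphi'\xi^3$ and that $\chi=\psi'$. So the difference equals $\varphi'\xi^3\exp(-\Grit(\psi'))$, which contradicts $r_5\neq0$.
\end{proof}

\section{Proof of Theorem \ref{th:character}}\label{sec:character}
Let $\varphi$ be the block in Theorem \ref{th:character}. It has weight $k$, index $t=\frac12\sum d_l^2+4e^2$ and $q$-order $\frac14$. For $k=2,3$ it is a cusp form by Remark \ref{rem:cusp}. For odd $m$ and $\mu\in\{1,3\}$ one defines
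\begin{gather*}
\varphi|T_-^{(4)}(m)=\frac1m\sum_{\substack{ad=m\\ 0\leq b<d}}\leg{-4}{a}a^k\varphi\left(\frac{a\tau+4b}{d},az\right),\\
\Grit_\mu(\varphi)=\sum_{\substack{m\geq1\\ m\equiv\mu\,(4)}}\bigl(\varphi|T_-^{(4)}(m)\bigr)\,\xi^{m/4}.
\end{gather*}
By \cite[Theorem 1.12]{GN98} (see also \cite{CG13}), both lifts are holomorphic modular forms of weight $k$, with characters of finite order, for $\widetilde{\Orth}^+(2U\oplus\latt{-8t})$. In other words, they are paramodular forms of level $4t$.

We obtain them from Corollary \ref{cor:lattice} with $n=12-k=(3-k)+9$. Let $w_1,\dots,w_9$ be the points $\alpha\tau+\beta$ with
$$
\alpha=0,\ \beta\in\{\tfrac14,\tfrac12\};\qquad \alpha=\tfrac12,\ \beta\in\{0,\tfrac14,\tfrac12\};\qquad \alpha=\tfrac14,\ \beta\in\{0,\pm\tfrac14,\tfrac12\}.
$$
Up to sign, they represent the nonzero points of order dividing $4$ on $E_\tau=\CC/(\ZZ\tau+\ZZ)$.

\begin{lemma}\label{lem:const}
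Let $m=ad$ be odd, with $a,d>0$, and let $\tau'=(a\tau+4b)/d$ with $b\in\ZZ$. Then
$$
\prod_{j=1}^9\theta_1(\tau',aw_j)=\gamma_m\leg{-4}{a}q^{-m/2},\qquad \gamma_m=-2\sqrt2\,i\leg{8}{m}\ee\left(-\frac{3m}{8}\right).
$$
The constant $\gamma_m$ depends only on $m$ modulo $4$.
\end{lemma}

\begin{proof}
Write $q'=\ee(\tau')$. We have $a(\alpha\tau+\beta)=\alpha'\tau'+\beta'$ with $\alpha'=d\alpha$ and $\beta'=a\beta-4b\alpha$. For $\alpha'\notin\ZZ$, the product formula and the quasi-periodicity of $\theta_1$ give
\begin{multline*}
\theta_1(\tau',\alpha'\tau'+\beta')=(-1)^{\lceil\alpha'\rceil}\,\ee\bigl(-(\lfloor\alpha'\rfloor+\tfrac12)\beta'\bigr)\,q'^{\,(\overline B_2(\alpha')-\alpha'^2)/2}\\
\times\prod_{\substack{\nu>0\\ \nu\in\alpha'+\ZZ}}\bigl(1-q'^{\,\nu}\ee(\beta')\bigr)\prod_{\substack{\nu>0\\ \nu\in-\alpha'+\ZZ}}\bigl(1-q'^{\,\nu}\ee(-\beta')\bigr).
\end{multline*}
Here $\overline B_2$ is the function of period $1$ which equals $x^2-x+\frac16$ on $[0,1]$. For $\alpha'=0$ the leading term is $2i\sin(\pi\beta')q'^{\,\overline B_2(0)/2}$. The three groups of points contribute the following constants and infinite products.
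$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\alpha & \text{constant} & \text{infinite product}\\ \hline
0 & -2\sqrt2\leg{8}{a} & \prod_{j\geq1}(1+q'^{\,j})^2(1+q'^{\,2j})\\
\frac12 & -\leg{-4}{d}\ee(-3m/8) & \prod_{j\geq1}(1-q'^{\,2j-1})^2(1+q'^{\,2j-1})\\
\frac14 & -i\leg{-4}{a}\leg{-8}{d} & \prod_{j\geq1}(1-q'^{\,2j-1})
\end{array}
$$
The constants multiply to $\gamma_m\leg{-4}{a}$. The infinite products multiply to $\prod_j(1+q'^{\,j})^3(1-q'^{\,2j-1})^3=1$. Summing over the nine points, we find $\sum\overline B_2(\alpha')=\frac26-\frac3{12}-\frac4{48}=0$ and $\sum\alpha'^2=d^2$. So the total power of $q'$ is $\ee(-d^2\tau'/2)=q^{-m/2}$. Finally, both $\leg{8}{m}$ and $\ee(-3m/8)$ change sign under $m\mapsto m+4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:character}]
Define a map $\iota$ from the domain of $2U\oplus\latt{-8t}$ to the domain of $2U\oplus D_n(-1)\oplus\latt{-8}$ by
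$$
\iota(\tau,z,\omega)=\left(\tau,\ (d_1z,\dots,d_{3-k}z,\,w_1,\dots,w_9,\,ez),\ \frac\tau2+\frac\omega4\right).
$$
The numbers $\alpha$ satisfy $\sum\alpha^2=1$. Hence $\iota$ respects the inequalities defining the domains, and it turns an equation \eqref{eq:divisor} into an equation of the same shape with rational coefficients. We pull back the identity of Corollary \ref{cor:lattice} along $\iota$. Note that $\iota^*\xi=q^{1/2}\xi^{1/4}$.

Each summand of $T_-(m)$ in \eqref{eq:Hecke} corresponds to an isogeny $\pi\colon E_\tau\to E_{\tau'}$, $z\mapsto az$, of degree $m$, where $\tau'=(a\tau+b)/d$. If $m$ is even, then $\pi$ kills a point of order $2$. In that case one of the factors $\theta_1(\tau',aw_j)$ vanishes, so the summand contributes nothing to $\iota^*\Grit(\varphi_n)$. If $m$ is odd, then we may replace $b$ by $4b$ in the sum and use Lemma \ref{lem:const}. This gives
\begin{equation}\label{eq:split}
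\gamma_1\Grit_1(\varphi)+\gamma_3\Grit_3(\varphi)=\iota^*\Borch(\psi_n)+\iota^*\Borch(\psi_n').
\end{equation}

Suppose next that $4\nmid m$. Then $\pi(E_\tau[4])$ has index at most $2$ in $E_{\tau'}[4]$, so it contains $E_{\tau'}[2]$. Each of $\theta_2,\theta_3,\theta_4$ vanishes at a point of order $2$. Hence
$$
\prod_{j=1}^9\theta_i(\tau',aw_j)=0\qquad\text{for } i=2,3,4.
$$
Every term of $\Psi$ and $\Psi'$ contains one of the factors $P_2,P_3,P_4$. It follows that $\psi_n|T_-(m)$ and $\psi_n'|T_-(m)$ pull back to zero unless $4\mid m$. Therefore $\iota^*\Borch(\psi_n)$ contains only powers $\xi^\nu$ with $\nu\in\frac14+\ZZ$, and $\iota^*\Borch(\psi_n')$ only powers with $\nu\in\frac34+\ZZ$. Thus \eqref{eq:split} splits into
\begin{equation}\label{eq:split2}
\gamma_1\Grit_1(\varphi)=\iota^*\Borch(\psi_n),\qquad \gamma_3\Grit_3(\varphi)=\iota^*\Borch(\psi_n').
\end{equation}

The leading coefficients $\varphi_n$ and $\varphi_n'$ are holomorphic. They do not vanish identically on the image of $\iota$, because $e\neq d_l$ for all $l$. So both products are holomorphic and nonzero at a general point of the image with $\operatorname{Im}\omega$ large, and no component of their divisors contains the image. By \eqref{eq:split2}, the two lifts are nonzero and their divisors are supported on rational quadratic divisors. By Theorem \ref{th:Bruinier} they are constant multiples of Borcherds products. Comparing the first two Fourier--Jacobi coefficients of $\Grit_1(\varphi)$ with \eqref{eq:Borch} gives the stated formula.
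\end{proof}

\begin{remark}
The second identity in \eqref{eq:split2} also determines the leading theta block of $\Grit_3(\varphi)$. Comparing zeros and values at $u=0$ gives
$$
\prod_{j=1}^9\theta_1(u+w_j)\theta_1(u-w_j)=-\frac{\gamma_1^2}{8q}\cdot\frac{\theta_1(2u)\theta_1(4u)}{\theta_1(u)^2}.
$$
Since $\gamma_1^3=8\gamma_3$, we obtain
$$
\varphi|T_-^{(4)}(3)=-\vartheta_e^{2k-2}\vartheta_{2e}\vartheta_{4e}\prod_l\eta^{-3}\vartheta_{d_l}\vartheta_{e+d_l}\vartheta_{e-d_l}.
$$
For example, the two lifts of $\eta^6\vartheta_3/\vartheta_1$ have weight $3$ and level $16$, and they begin with $\eta^6\vartheta_3/\vartheta_1$ and $-\vartheta_1^4\vartheta_2\vartheta_4$.
\end{remark}

Theorem \ref{th:sharp} covers blocks with one theta function in the denominator, and it does not exclude formulas with several correcting products. We leave the general case open.

\begin{question}
Let $\varphi$ be a theta block of $q$-order one such that $\varphi$ and $\psi=-(\varphi|T_-(2))/\varphi$ are weak Jacobi forms. If $\Grit(\varphi)-\Borch(\psi)$ is a nonzero multiple of a Borcherds product, is $\varphi$ one of the blocks in Theorem \ref{th:main}? Is there a formula for this difference as a finite sum of Borcherds products in general?
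\end{question}

\end{document}
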